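\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cI{{\mathcal I}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\cZ{{\mathcal Z}}
\def\bF{{\mathbb F}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\rH{{\mathrm H}}
\def\rN{{\mathrm N}}
\def\Br{\mathrm{Br}}
\def\CH{\mathrm{CH}}
\def\Pic{\mathrm{Pic}}
\def\Tr{\mathrm{Tr}}
\def\cores{\mathrm{cores}}

\title[Zero-cycles and rational curves]{Zero-cycles, universal torsors, and rational curves on cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

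\begin{document}

\begin{abstract}
We construct a smooth cubic surface over $\mathbb Q(t)$, with a rational point, whose Chow group of zero-cycles is not generated by rational points. One of its universal torsors has a zero-cycle of degree one but no rational point. We also find cubic surfaces over $\mathbb Q$ that are not stably birational to their Hilbert schemes of $n$ points, for any $n\ge 3$. Finally, we prove that the Hilbert scheme of four points on a smooth cubic surface is birational, over the ground field, to the variety of its rational cubic sections.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $S$ be a del Pezzo surface over a field $k$ of characteristic zero, and let $o\in S(k)$. Consider the map
\begin{equation}
\label{eqn:map}
S(k)/R\to A_0(S),\qquad P\mapsto P-o,
\end{equation}
from $R$-equivalence classes to the Chow group of zero-cycles of degree zero. In degree 4 it is a bijection. Surjectivity is due to Colliot-Th\'el\`ene and Coray \cite{CTC}. Injectivity follows from the theorem of Tschinkel and Zhang \cite{TZ} that universal torsors with a rational point are rational, as Colliot-Th\'el\`ene and Sansuc had asked \cite[Section 2.8]{CTS}. In degrees 1 and 2, such torsors need not even be retract rational, by Scavia, Tschinkel, and Zhang \cite{STZ}.

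The remaining case is that of cubic surfaces. The main question there is the rationality of universal torsors with a rational point, and we do \emph{not} settle it. Our results are more limited. The first says that the other half of the quartic picture, the surjectivity of \eqref{eqn:map}, fails in degree 3:

\begin{theo}[Propositions~\ref{prop:cycle} and~\ref{prop:torsor}]
\label{thm:main}
There exists a smooth cubic surface $S$ over $k=\bQ(t)$, with $S(k)\neq\varnothing$, such that
\begin{itemize}
\item $\CH_0(S)$ is not generated by classes of rational points, and
\item some universal torsor over $S$ has a zero-cycle of degree one but no rational point.
\end{itemize}
\end{theo}

Colliot-Th\'el\`ene \cite{CT-dP} showed that, on a cubic surface with a rational point, points of degrees 1 and 3 generate $\CH_0(S)$, and that classes of large degree are effective; see also \cite{Voisin}. By Theorem~\ref{thm:main}, the points of degree 3 cannot be omitted. The second assertion contrasts with the Cassels--Swinnerton-Dyer conjecture, proved for surfaces by Alexeev and Schreieder \cite{AS}: on the cubic surface itself, a zero-cycle of degree one forces a rational point.

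The Hilbert scheme $S^{[2]}$ is birational to $S\times\bP^2$, via the third point on a secant line. Our construction shows that nothing similar holds for more points:

\begin{theo}[Proposition~\ref{prop:hilb}]
\label{thm:hilb}
There exist smooth cubic surfaces $S$ over $\bQ$, with a rational point and with Galois group $W(\mathsf E_6)$ on the lines, such that $S^{[n]}$ is not stably birational to $S$ over $\bQ$, for any $n\ge 3$.
\end{theo}

For comparison, the stable birational type of a symmetric power of a Severi--Brauer variety depends only on the greatest common divisor of the exponent and the index \cite{Kollar-sym}.

The last result identifies one of these Hilbert schemes with a space of curves. Let
$$
\cV\subset |-3K_S|
$$
be the Severi variety of geometrically integral curves of geometric genus zero.

\begin{theo}[Theorem~\ref{thm:severirepeat}]
\label{thm:severi}
Let $S$ be a smooth cubic surface over a field $k$ of characteristic zero. Then $\cV$ is $k$-birational to $S^{[4]}$.
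\end{theo}

The starting point is the construction in \cite[Section 4]{AS}, which produces a point of $S$ from four points by doubling them along suitable tangent directions. These directions move in a pencil. We show that the resulting point traces out a general member of $\cV$, and we recover the four points as the jumping locus of a vector bundle attached to this curve.

Theorems~\ref{thm:main} and~\ref{thm:hilb} rest on a local computation in Section~\ref{sect:herm}, with three ingredients:
\begin{itemize}
\item a quaternion class on $S$, given by a Hermitian determinantal equation,
\item a reduction of $S$ with three conjugate nodes, at which this class ramifies,
\item a valuation of rank two, for which a point of degree 3 can specialize to the nodes, while a rational point cannot.
\end{itemize}
The quaternion class is the familiar one attached to a double-six \cite{SD}. Bad reduction was used to detect zero-cycles on cubics in \cite{Madore}, and valuations of rank two appear in \cite{STZ}. We pass to $\bQ(t)$ and $\bQ$ in Section~\ref{sect:global}, and prove Theorem~\ref{thm:severi} in Section~\ref{sect:severi}.

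\section{Generalities}
\label{sect:back}

We fix notation and state the results we use. The field $k$ has characteristic zero, $S\subset\bP^3$ is a smooth cubic surface, and $h=-K_S$ is the hyperplane class.

\subsection*{Brauer equivalence}
For a smooth projective variety $Y$ over $k$, evaluation and corestriction give a pairing
$$
\Br(Y)\times\CH_0(Y)\to\Br(k),\qquad (\cA,\xi)\mapsto\cA(\xi).
$$
Two points of $Y(k)$ are \emph{Brauer equivalent} if every class in $\Br(Y)$ has the same value on them. Let $b(Y)$ be the number of equivalence classes.

This number is a stable birational invariant. Indeed, let $Y'\to Y$ be a birational morphism of smooth projective varieties, or the projection $Y\times\bP^r\to Y$. Then $Y'(k)\to Y(k)$ is surjective and $\Br(Y)\to\Br(Y')$ is bijective.

If $k$ is finitely generated over $\bQ$ and $S(k)\ne\varnothing$, then $A_0(S)$ is finite \cite[Theorem A]{CT-90}. In particular, $b(S)$ is finite.

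\subsection*{Universal torsors}
Let $T$ be the torus with character module $\Pic(\bar S)$, and let $o\in S(k)$. Evaluation of the universal torsor that is trivial at $o$ defines a homomorphism
$$
\theta:A_0(S)\to\rH^1(k,T),
$$
compatible with field extensions \cite{CTS}. Twisting gives, for each $\alpha\in\rH^1(k,T)$, a universal torsor $\cT_\alpha$. For any $k'/k$, it has a $k'$-point above $P\in S(k')$ if and only if $\theta(P-o)=\alpha_{k'}$.

Modulo constants, every class in $\Br(S)$ is the cup product of the universal torsor with an element of $\rH^1(k,\Pic(\bar S))$ \cite[Theorem 4.1.1]{Sk}. Hence, for $\xi\in A_0(S)$,
\begin{equation}
\label{eqn:theta}
\theta(\xi)=0\quad\Longrightarrow\quad \cA(\xi)=0\ \text{ for all }\cA\in\Br(S).
\end{equation}

\subsection*{The Serre construction}
Let $k=\bar k$, and let $Z\subset S$ be a zero-dimensional local complete intersection. There exists an extension
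$$
0\to\cO_S(-1)\to E\to\cI_Z(2)\to0
$$
with $E$ locally free if and only if $Z$ has the \emph{Cayley--Bacharach property} for quadrics: a quadric containing a subscheme of colength one in $Z$ contains $Z$ \cite[Theorem 5.1.1]{HL}. Such extensions are parametrized by $\rH^1(S,\cI_Z(2))^\vee$.

\subsection*{Rational curves}
On a del Pezzo surface of degree $\ge2$ over $\bar k$, the variety of integral rational curves in a given class is empty or irreducible \cite{Testa}. If these curves cover the surface, a general one is free, and the variety has dimension equal to the anticanonical degree minus one. For $\cV$ this dimension is 8.

\section{Hermitian cubic surfaces}
\label{sect:herm}

Fix an odd prime $p$ and an integer $a$ that is not a square modulo $p$. A \emph{Hermitian web} over a ring is a $3\times3$ matrix
$$
H=A+\sqrt a\,B,
$$
where $A$ is symmetric, $B$ is alternating, and the entries of both are linear forms in $x_1,x_2,x_3,w$ with coefficients in that ring. Transposition changes the sign of $\sqrt a$. Thus $\det(H)$ and the principal minors of $H$ also have coefficients in that ring.

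\begin{lemm}
\label{lemm:brauer}
Assume that $a$ is not a square in $k$. Let $H$ be a Hermitian web over $k$ such that $S=\{\det(H)=0\}$ is smooth. Then there is a class $\cA\in\Br(S)$, split by $k(\sqrt a)$, such that
$$
\cA(P)=(a,d)
$$
for every field $k'/k$ not containing $\sqrt a$ and every $P\in S(k')$. Here $d$ is the determinant of the Hermitian form $H(P)$ on any two-dimensional subspace of $k'(\sqrt a)^3$ on which it is nondegenerate.
\end{lemm}

\begin{proof}
The partial derivatives of $\det(H)$ are linear combinations of the $2\times2$ minors of $H$. Since $S$ is smooth, $H$ has rank 2 at every point of $S$, and its adjugate $(m_{ij})$ is Hermitian of rank 1. So, on $S$,
\begin{equation}
\label{eqn:minors}
m_{ii}m_{jj}=m_{ij}\overline{m_{ij}}.
\end{equation}
At a scheme-theoretic point whose residue field does not contain $\sqrt a$, some $m_{ii}$ is nonzero. Otherwise \eqref{eqn:minors} would force all $m_{ij}$ to vanish. This applies in particular to the generic point. By \eqref{eqn:minors}, the class
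$$
\cA=(a,m_{ii}/\ell^2)\in\Br(k(S))
$$
depends neither on the nonzero linear form $\ell$ nor on the index $i$ with $m_{ii}\ne0$.

The residue of $\cA$ along a curve is a power of the class of $a$. It is trivial if the function field of the curve contains $\sqrt a$. If it does not, we can choose $i$ and $\ell$ so that $m_{ii}/\ell^2$ is a unit along the curve. By purity, $\cA\in\Br(S)$.

For $P$ as in the statement, we have $\cA(P)=(a,m_{ii}(P))$ for some $i$, and $m_{ii}(P)$ is the determinant of $H(P)$ on a coordinate plane. Any two nondegenerate planes are complements to the radical of $H(P)$, hence isometric. Their determinants therefore differ by a norm.
\end{proof}

\subsection*{The field}
Let $K$ be the completion of $\bQ(t)$ for the Gauss extension of the $p$-adic valuation. It contains $\bQ_p$. Its valuation ring $\mathfrak o$ has uniformizer $p$ and residue field $\bF_p(t)$. For $c=p^ec_0\in K^\times$, with $c_0\in\mathfrak o^\times$, put
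$$
\varepsilon(c)=\mathrm{ord}_{t=0}(\bar c_0)\in\bZ/2.
$$
The extension $K(\sqrt a)/K$ is unramified, and norms from $\bF_{p^2}(t)$ have even order at $t=0$. Thus $\varepsilon$ vanishes on norms from $K(\sqrt a)$, and defines a homomorphism
$$
\varepsilon:\Br(K(\sqrt a)/K)\to\bZ/2,\qquad (a,c)\mapsto\varepsilon(c).
$$

Fix a cubic number field $L$ in which $p$ is inert, and put $K'=K\otimes_\bQ L$. This is an unramified cubic extension of $K$, with residue field $\bF_{p^3}(t)$. It does not contain $\sqrt a$.

\subsection*{The special fiber}
Choose a basis $\omega_1=1,\omega_2,\omega_3$ of $\bF_{p^3}$ over $\bF_p$, and write $x=\sum x_i\omega_i$. Consider the Hermitian web $H_0=A+\sqrt a\,B$ over $\bF_p$ given by
$$
A=\big(\Tr(x\omega_i\omega_j)\big)_{i,j},\qquad
B=\begin{pmatrix}0&0&0\\0&0&w\\0&-w&0\end{pmatrix}.
$$
With $\delta=\det(\Tr(\omega_i\omega_j))\in\bF_p^\times$, we have
$$
\det(H_0)=\delta\,\rN(x)+aw^2\,\Tr(x).
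$$
Let $S_0\subset\bP^3_{\bF_p}$ be the corresponding cubic surface. The point $[0:0:0:1]$ is a smooth point of $S_0$.

\begin{lemm}
\label{lemm:rank}
At every point of $S_0(\bF_p)$, some principal $2\times2$ minor of $H_0$ is nonzero.
\end{lemm}

\begin{proof}
Suppose that $H_0$ has rank $\le1$ at such a point. Then $A=(H_0+H_0^{\mathsf T})/2$ has rank $\le2$, so that $\rN(x)=0$ and $x=0$. But then $w\neq0$, and $H_0=\sqrt a\,B$ has rank 2, a contradiction. Thus the adjugate of $H_0$ is nonzero, and \eqref{eqn:minors} shows that it has a nonzero diagonal entry.
\end{proof}

Let $\sigma$ generate $\mathrm{Gal}(\bF_{p^3}/\bF_p)$, and put $M=(\sigma^r(\omega_i))_{r,i}$. Over $\bF_{p^3}$ we use the coordinates $y_r=\sum_i\sigma^r(\omega_i)x_i$, for $r=1,2,3$. Then
\begin{equation}
\label{eqn:diag}
(M^{-1})^{\mathsf T}H_0M^{-1}=\mathrm{diag}(y_1,y_2,y_3)+\sqrt a\,wB',
\end{equation}
for a constant alternating matrix $B'=(b_{ij})$, and $S_0$ is given by
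$$
\delta y_1y_2y_3+aw^2(y_1+y_2+y_3)=0.
$$
It contains the $\bF_{p^3}(t)$-point
$$
P_0=[y_1:y_2:y_3:w]=\Big[1:t:-\frac{at(1+t)}{\delta+at}:t\Big].
$$
This point is smooth, because the derivative of the equation with respect to $y_3$ equals $\delta t+at^2\ne0$ there. At $t=0$ it specializes to the node $[1:0:0:0]$.

Call a cubic form over $K$ \emph{admissible} if it defines a smooth surface and is the determinant of a Hermitian web over $\mathfrak o$ with reduction $H_0$.

\begin{prop}
\label{prop:local}
Let $S$ be defined by an admissible form $\det(H)$, and let $\cA$ be the class of Lemma~\ref{lemm:brauer}. Consider the homomorphism
$$
\varphi:\CH_0(S)\to\bZ/2,\qquad \xi\mapsto\varepsilon(\cA(\xi)).
$$
\begin{enumerate}
\item For every $P\in S(K)$, we have $\varphi(P)=0$.
\item There exist points $P'\in S(K')$ with reduction $P_0$. Each of them defines a closed point of degree 3 on $S$, with $\varphi(P')=1$.
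\end{enumerate}
\end{prop}

\begin{proof}
(1) Scale the coordinates of $P$ by a power of $p$ so that they lie in $\mathfrak o$ and have nonzero reduction. Then scale by a power of the unit $t$, so that the reduction is regular and nonzero at $t=0$. Its value at $t=0$ is a point of $S_0(\bF_p)$. By Lemma~\ref{lemm:rank}, some $m_{ii}(P)$ is a unit whose reduction has order zero at $t=0$. Thus $\varphi(P)=\varepsilon(m_{ii}(P))=0$.

(2) Hensel's lemma gives $P'$. Choose coordinates of $P'$ lifting those displayed for $P_0$, and lift $M$ to an invertible matrix over the valuation ring of $K'$. Let $d$ be the determinant of $H(P')$ on the span of the first two columns of $M^{-1}$. By \eqref{eqn:diag}, $d$ is a unit with reduction
$$
y_1y_2+ab_{12}^2w^2=t+ab_{12}^2t^2.
$$
The reduction of $\rN_{K'/K}(d)$ therefore vanishes to order 3 at $t=0$. By the projection formula,
$$
\varepsilon\big(\cores_{K'/K}\,\cA(P')\big)=\varepsilon\big(\rN_{K'/K}(d)\big)=1.
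$$
By (1), $P'$ is not defined over $K$. So it is a closed point of degree 3, and $\varphi(P')=1$.
\end{proof}

\begin{lemm}
\label{lemm:open}
There is a cubic form $F_1$ over $\bQ_p$, with a nontrivial zero over $\bQ_p$, such that all cubic forms over $K$ sufficiently close to $F_1$ are admissible.
\end{lemm}

\begin{proof}
Over $\bar\bQ$, the map $(A,B)\mapsto A+\sqrt a\,B$ identifies the affine space of Hermitian webs with the space of all $3\times3$ matrices of linear forms. Every smooth cubic surface over $\bar\bQ$ is determinantal \cite[Corollary 6.4]{Beauville}. Hence the determinant map from Hermitian webs to cubic forms is dominant, and so it is smooth on a dense open set.

The lifts of $H_0$ to $\bZ_p$ are Zariski dense among Hermitian webs. Choose a lift $H_1$ at which the determinant map is smooth, and such that $F_1=\det(H_1)$ defines a smooth surface. By the implicit function theorem over the complete field $K$, forms close to $F_1$ are determinants of webs close to $H_1$. Finally, the smooth point $[0:0:0:1]$ of $S_0$ lifts to a zero of $F_1$ over $\bQ_p$.
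\end{proof}

\section{Universal torsors and Hilbert schemes}
\label{sect:global}

We keep the notation of Section~\ref{sect:herm}. Let $S_1=\{F_1=0\}$, and fix $o_1\in S_1(\bQ_p)$.

\begin{prop}
\label{prop:cycle}
There is a smooth cubic surface $S$ over $k=\bQ(t)$ with a rational point $o$, and a closed point $Q$ of degree 3 whose class is not in the subgroup of $\CH_0(S)$ generated by $S(k)$.
\end{prop}

\begin{proof}
Choose $P'\in S_1(K')$ with reduction $P_0$. The point $o_1$ and the three conjugates of $P'$ are distinct, so they impose independent linear conditions on cubic forms. The same holds for nearby pairs in $\bP^3(K)\times\bP^3(K')$, and the linear space of cubic forms through such a pair varies continuously.

The field $k$ is dense in $K$, and $L(t)$ is dense in $K'$. We may therefore choose $o\in\bP^3(k)$ close to $o_1$, a point $Q\in\bP^3(L(t))$ close to $P'$, and a cubic form $F$ over $k$, close to $F_1$, vanishing at $o$ and $Q$. Then $F$ is admissible, by Lemma~\ref{lemm:open}, and $Q$ has reduction $P_0$. Put $S=\{F=0\}$. By Proposition~\ref{prop:local}, the composition
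$$
\CH_0(S)\to\CH_0(S_K)\stackrel{\varphi}{\longrightarrow}\bZ/2
$$
vanishes on $S(k)$ and is nonzero on $Q$.
\end{proof}

\begin{prop}
\label{prop:torsor}
The surface of Proposition~\ref{prop:cycle} has a universal torsor with a zero-cycle of degree one and no rational point.
\end{prop}

\begin{proof}
The group $\rH^1(k,T)$ is torsion. Choose an odd integer $m$ such that
$$
\alpha=\theta(\xi),\qquad \xi=m(Q-3o),
$$
has order a power of 2. Suppose that $\cT_\alpha$ has a $k$-point, above $P\in S(k)$. Then $\theta(P-o-\xi)=0$. Applying \eqref{eqn:theta} over $K$, we obtain
$$
0=\varphi(P-o)=\varphi(\xi)=1,
$$
a contradiction.

It remains to find, for each prime $\ell$, a point on $\cT_\alpha$ over an extension of degree prime to $\ell$.

Let $\ell$ be odd. The cohomology of a pro-$\ell$ group with discrete coefficients is $\ell$-primary in positive degrees. So $\alpha$ vanishes on an $\ell$-Sylow subgroup of the absolute Galois group, and hence over a finite extension of degree prime to $\ell$. Over that extension, $\cT_\alpha$ has a point above $o$.

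Let $\ell=2$. One of the 27 lines is defined over an extension $k'/k$ of odd degree. Contracting it gives a quartic del Pezzo surface $S'$ with a $k'$-point. The map $S(k')\to S'(k')$ is surjective, and $A_0(S_{k'})=A_0(S')$. Since \eqref{eqn:map} is surjective for $S'$ (\cite{CTC}; see \cite[Section 7]{TZ}), there is a point $P\in S(k')$ with $P-o=\xi$ in $A_0(S_{k'})$. This point lifts to $\cT_\alpha$.
\end{proof}

\begin{prop}
\label{prop:hilb}
Let $S$ be a cubic surface over $\bQ$, with a rational point $o$, defined by a form $p$-adically close to $F_1$. Then $S^{[n]}$ is not stably birational to $S$, for any $n\ge3$. There exist such surfaces with Galois group $W(\mathsf E_6)$.
\end{prop}

\begin{proof}
The form defining $S$ is admissible over $K$. The class $\cA$ and the point $P'$ of Proposition~\ref{prop:local} descend to a finitely generated subfield $k\subset K$. Since $b(S_k)$ is finite, it suffices to show that
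$$
b(S^{[n]}_k)\ge b(S_k)+1.
$$

The universal subscheme $\Xi\subset S^{[n]}\times S$ is finite and flat over $S^{[n]}$. Pullback to $\Xi$, followed by corestriction \cite[Section 3.8]{CTSk}, gives a map
$$
\Br(S_k)\to\Br(S^{[n]}_k).
$$
The value of the image of a class at a subscheme $Z$ is the value of that class on the zero-cycle of $Z$.

For each $P\in S(k)$, choose a $k$-subscheme of length $n$ with cycle $P+(n-1)o$. Points $P$ that are not Brauer equivalent give points of $S^{[n]}(k)$ that are not Brauer equivalent. Next, choose a $k$-subscheme with cycle $P'+(n-3)o$. It is not Brauer equivalent to any of the previous ones, because $\varphi$ equals 1 on its cycle and 0 on theirs. This proves the inequality.

Pairs consisting of a cubic form and one of its zeros in $\bP^3$ form a vector bundle over $\bP^3$. The Galois group of the lines of the generic cubic surface is $W(\mathsf E_6)$. It is unchanged over the function field of this vector bundle, since the generic cubic surface is geometrically integral. Hilbert's irreducibility theorem, combined with weak approximation \cite{Ekedahl}, gives pairs over $\bQ$ that are close to $(F_1,o_1)$ and have this Galois group.
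\end{proof}

\section{Rational curves of degree nine}
\label{sect:severi}

In this section $S$ is an arbitrary smooth cubic surface. Until the proof of Theorem~\ref{thm:severirepeat}, we work over $k=\bar k$.

\subsection*{A pencil of doubled points}
Let $z=\{p_0,\ldots,p_3\}\subset S$ be general. Choose coordinates in which the $p_i$ are the coordinate points. The equation of $S$ becomes
$$
F=\sum_{i\ne j}a_{ij}x_i^2x_j+\sum_{i<j<l}a_{ijl}x_ix_jx_l.
$$
A tangent vector to $S$ at $p_i$, in the chart $x_i=1$, is a triple $v_i=(v_{ij})_{j\ne i}$ with $\sum_ja_{ij}v_{ij}=0$. Let $\Lambda$ be the space of all $v=(v_0,\ldots,v_3)$ such that
\begin{equation}
\label{eqn:relation}
\sum_{i}\mathrm d_{p_i}q\,(v_i)=0\quad\text{for all }q\in\rH^0(S,\cI_z(2)).
\end{equation}
Intrinsically, $\Lambda$ is the kernel of
$$
\bigoplus_iT_{p_i}S\otimes\cO(-2)\to\rH^0(S,\cI_z(2))^\vee.
$$
For $q=\sum_{i<j}q_{ij}x_ix_j$, the left side of \eqref{eqn:relation} is $\sum_{i<j}q_{ij}(v_{ij}+v_{ji})$. So \eqref{eqn:relation} says that the matrix $(v_{ij})$ is alternating, as in \cite[Section 4.2]{AS}.

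\begin{lemm}
\label{lemm:pencil}
The space $\Lambda$ has dimension 2, and each projection $v\mapsto v_i$ is an isomorphism.
\end{lemm}

\begin{proof}
We impose four linear conditions on alternating $4\times4$ matrices, so $\dim\Lambda\ge2$. By symmetry, it suffices to show that $v_0=0$ implies $v=0$. When $v_0=0$, we are left with three equations in $v_{12},v_{13},v_{23}$, with determinant
$$
a_{12}a_{23}a_{31}-a_{13}a_{32}a_{21}.
$$
Here $a_{ij}=0$ if and only if $p_j$ lies on the tangent plane at $p_i$. Take a general point $p_1$ on a smooth plane section. Let $p_2$ be the residual point of its tangent line, and let $p_3$ be a general point of the same section. Then $a_{12}=0$ and $a_{13}a_{32}a_{21}\ne0$. The determinant is thus nonzero for this triple, and so for a general triple.
\end{proof}

For $0\ne v\in\Lambda$, let $Z_v\subset S$ be the scheme of length 8 obtained by doubling each $p_i$ in the direction $v_i$. A linear relation with coefficients $\lambda_i$ among the four functionals $q\mapsto\mathrm d_{p_i}q\,(v_i)$ gives an element $(\lambda_iv_i)\in\Lambda$. By Lemma~\ref{lemm:pencil}, all $\lambda_i$ are then equal. Hence \eqref{eqn:relation} is the only relation, and
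$$
h^0(\cI_{Z_v}(2))=3,\qquad h^1(\cI_{Z_v}(2))=1,\qquad h^2(\cI_{Z_v}(2))=0.
$$
The relation involves all four tangent vectors, so $Z_v$ has the Cayley--Bacharach property for quadrics.

Write $\bP^1=\bP(\Lambda)$. Let $\cZ\subset\bP^1\times S$ be the family of the schemes $Z_v$, and $\pi:\bP^1\times S\to\bP^1$ the projection. Put $\cW=\pi_*\cI_\cZ(0,2)$. The four functionals are linear in $v$, and we obtain an exact sequence
$$
0\to\cW\to\cO_{\bP^1}^{6}\to\cO_{\bP^1}(1)^{4}\to\cO_{\bP^1}(1)\to0,
$$
in which the last map is the sum. Thus $\cW$ has rank 3 and degree $-3$, and
$$
R^1\pi_*\cI_\cZ(0,2)=\cO_{\bP^1}(1).
$$
Since $\omega_S=\cO_S(-1)$ and $\mathrm{Hom}(\cI_{Z_v}(2),\cO_S(-1))=0$, relative duality gives an extension
\begin{equation}
\label{eqn:ext}
0\to\cO(1,-1)\to\cE\to\cI_\cZ(0,2)\to0
\end{equation}
that is nonsplit on each fiber of $\pi$. On a fiber, the nonsplit extension is unique up to scaling, so it is the locally free one given by the Serre construction. Therefore $\cE$ is a vector bundle of rank 2. We write $E_v$ for its restriction to the fiber over $v$. From \eqref{eqn:ext},
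$$
\det\cE=\cO(1,1),\qquad \pi_*\cE=\cW,\qquad c_2(E_v)=2z-2h^2.
$$
In particular, $h^0(E_v)=3$ and $\deg c_2(E_v)=2$.

\subsection*{The curve}
The next lemma holds for \emph{every} member of the pencil. This is what allows us to compute the degree of the curve.

\begin{lemm}
\label{lemm:wedge}
For all $0\ne v\in\Lambda$, the map
$$
\wedge^2\rH^0(S,E_v)\to\rH^0(S,\cO_S(1))
$$
is injective.
\end{lemm}

\begin{proof}
We first describe the curves of degree $\le4$ through $z$. Let $B\subset S$ be an integral curve of degree $d\le4$ and arithmetic genus $g$. By the Hodge index theorem, $g\le1$, and $g=0$ if $d\le2$. By adjunction and Riemann--Roch,
$$
\dim|B|\le h^0(\cO_B(B))=h^0(\omega_B(1))=d+g-1.
$$
There are only finitely many classes of such curves. Hence $B$ contains at most $d+g-1$ of any given general points. This has two consequences:
\begin{itemize}
\item a divisor $D$ of degree $\le2$ has $h^0(D)\le2$, and $h^0(D)\le1$ if its degree is $\le1$;
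\item an effective divisor $C$ of degree $\le4$ containing $z$ is an integral quartic of arithmetic genus 1.
\end{itemize}
Such quartics move in finitely many families of dimension $\le4$. On each of them, the quadruples $z$ that meet the singular locus, or satisfy $\cO_C(2z)\simeq\cO_C(2)$, form a set of dimension $\le3$. Since $4+3<8$, a general $z$ does not arise in this way. So $C$ is smooth along $z$, and $\cO_C(2h-2z)$ is a nontrivial line bundle of degree zero.

Now suppose that the map is not injective. As $h^0(E_v)=3$, there are linearly independent sections $s_1,s_2$ with $s_1\wedge s_2=0$. The saturation of the subsheaf they generate is a line bundle $\cO_S(D)\subset E_v$ with $h^0(D)\ge2$. In particular, $\deg D\ge2$. The composition $\cO_S(D)\to\cI_{Z_v}(2)$ is nonzero, because $\cO_S(-1)$ has no sections. Thus $Z_v$ lies on a divisor $C\in|2h-D|$, of degree $\le4$.

By the above, $C$ is an integral quartic, $\deg D=2$, and $Z_v$ is the divisor $2z$ on $C$. Since $\cO_C(2h-2z)$ has no sections, every quadric through $Z_v$ contains $C$. This gives $h^0(D)\ge3$, a contradiction.
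\end{proof}

Write $\bP^3=\bP(V)$, so that $\rH^0(S,\cO_S(1))=V^\vee$. By Lemma~\ref{lemm:wedge}, we have a subbundle
\begin{equation}
\label{eqn:sub}
\wedge^2\cW\otimes\cO_{\bP^1}(-1)\subset V^\vee\otimes\cO_{\bP^1},
\end{equation}
of rank 3 and degree $-9$. It defines a morphism
$$
\rho:\bP^1\to\bP^3,\qquad \rho^*\cO(1)=\cO_{\bP^1}(9),
$$
which sends $v$ to the common zero of the linear forms in the fiber of \eqref{eqn:sub}.

\begin{lemm}
\label{lemm:class}
The image of $\rho$ lies in $S$, and $\rho_*[\bP^1]=3h$ in $\Pic(S)$.
\end{lemm}

\begin{proof}
Consider the evaluation map $e:\pi^*\cW\to\cE$. On the fiber over $v$, its $2\times2$ minors are three linear forms defining $\rho(v)$. If $\rho(v)\notin S$, then $e$ is surjective on this fiber, and we get
$$
0\to\cO_S(-1)\to\cO_S^3\to E_v\to0.
$$
This gives $\deg c_2(E_v)=3$, a contradiction.

So $\rho$ maps to $S$, and the degeneracy scheme of $e$ is the graph $G$ of $\rho$. It has the expected codimension 2. By the Porteous formula \cite[Theorem 14.4]{Fulton}, its class is a polynomial in the Chern classes of $\cE$ and $\pi^*\cW$. Let $f$ be the class of a fiber of $\pi$. Then
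$$
c_1(\cE)=f+h,\qquad c_2(\cE)=2h(f-h)+2[\bP^1\times z].
$$
Thus $[G]$ is numerically a combination of $fh$ and $[\bP^1\times\mathrm{pt}]$. Its pushforward to $S$ is a multiple of $h$ of degree 9.
\end{proof}

\begin{rema}
Suppose that the three quadrics $q_1,q_2,q_3$ through $Z_v$ form a regular sequence. The identity
$$
(s_2\wedge s_3)s_1+(s_3\wedge s_1)s_2+(s_1\wedge s_2)s_3=0
$$
for sections of $E_v$ shows that $F=\sum\ell_iq_i$, with linear forms $\ell_i$ vanishing at $\rho(v)$. So $\rho(v)$ is the point constructed in \cite[Section 4.1]{AS}.
\end{rema}

\subsection*{Recovering the four points}
Let $\gamma:\bP^1\to S$ be any morphism. On the complement of its graph in $\bP^1\times S$, there is a vector bundle whose fiber at $(u,x)$ is
$$
V/\langle\gamma(u),x\rangle.
$$
The graph has codimension 2, so this bundle has a unique reflexive extension $\cR_\gamma$ to $\bP^1\times S$. The construction commutes with finite base change $\bP^1\to\bP^1$, since flat pullback preserves reflexivity.

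\begin{lemm}
\label{lemm:jump}
We have $\cR_\rho\simeq\cE(4,0)$, and for $x\in S$,
$$
\cR_\rho|_{\bP^1\times\{x\}}\simeq
\begin{cases}
\cO(5)\oplus\cO(4)&\text{if }x\notin z,\\
\cO(6)\oplus\cO(3)&\text{if }x\in z.
\end{cases}
$$
\end{lemm}

\begin{proof}
Since $\wedge^2\cW\simeq\cW^\vee(-3)$, the dual of the subbundle \eqref{eqn:sub} is $\cW(4)$. This identifies the fiber of $\cW(4)$ at $v$ with $V/\langle\rho(v)\rangle$. At a point $(v,x)\notin G$, the map $e$ is surjective. Its kernel is the line corresponding to the functional $\wedge^2e$ on $\wedge^2\cW$. That functional is evaluation at $x$, so the kernel is spanned by the image of $x$. Hence $\cE(4,0)$ and $\cR_\rho$ agree away from $G$. Both are reflexive, so they are isomorphic.

If $x\notin z$, then \eqref{eqn:ext} restricts on $\bP^1\times\{x\}$ to an extension of $\cO$ by $\cO(1)$, which splits.

Let $x=p_i$, and let $\mathfrak m$ be the ideal of $\bP^1\times\{x\}$. Near this curve, $\mathfrak m^2\subset\cI_\cZ\subset\mathfrak m$. The quotient $\cI_\cZ/\mathfrak m^2$ is the line bundle of cotangent vectors at $x$ that vanish on $v_i$. By Lemma~\ref{lemm:pencil}, it is $\cO(-1)$. By \eqref{eqn:ext}, it is a quotient of $\cE|_{\bP^1\times\{x\}}$, which has degree 1. This restriction is therefore $\cO(2)\oplus\cO(-1)$.
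\end{proof}

\begin{theo}
\label{thm:severirepeat}
Let $S$ be a smooth cubic surface over a field $k$ of characteristic zero. The assignment
$$
z\mapsto\Gamma_z:=\rho(\bP^1)
$$
defines a $k$-birational map $S^{[4]}\dashrightarrow\cV$.
\end{theo}

\begin{proof}
Suppose that $\rho$ has degree $r$ onto its image. Then $\cR_\rho$ is pulled back along a cover $\bP^1\to\bP^1$ of degree $r$. Restricting to $\bP^1\times\{x\}$ for a general $x$, we see from Lemma~\ref{lemm:jump} that $r$ divides both 4 and 5. Thus $r=1$, and $\Gamma_z\in\cV$, by Lemma~\ref{lemm:class}.

The construction is independent of coordinates, hence Galois equivariant. Applied to the generic point of $S^{[4]}$, it gives a rational map to $\cV$ defined over $k$.

The curve $\Gamma_z$ determines its normalization $\rho$ up to an automorphism of $\bP^1$, and thus the splitting types of $\cR_\rho$. By Lemma~\ref{lemm:jump}, it determines $z$. So the map is injective on a dense open set, and its image has dimension 8. In particular, the curves in $\cV$ cover $S$. By Section~\ref{sect:back}, $\cV$ is geometrically irreducible of dimension 8. The map is therefore dominant and generically injective, and in characteristic zero it is birational.
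\end{proof}

\section{Arithmetic consequences}
\label{sect:arithm}

Theorem~\ref{thm:severirepeat} transfers properties of $S^{[4]}$ to $\cV$:
\begin{enumerate}
\item The variety $\cV$ is geometrically rational, as are all symmetric powers of a rational surface.
\item The variety $\cV$ is $k$-unirational if and only if $S(k)\ne\varnothing$. Indeed, a cubic surface with a rational point is unirational \cite{Kollar-uni}, and then so is $S^{[4]}$. Conversely, a $k$-point of $\cV$ is a curve whose normalization is a conic with a divisor of degree 9. This conic is $\bP^1$, so $S$ has rational points.
\item For the surfaces of Theorem~\ref{thm:hilb}, $\cV$ is not stably birational to $S$ over $\bQ$. In contrast, the rational curves in $|-K_S|$ are tangent plane sections, and their parameter space is birational to $S$.
\end{enumerate}

Our examples leave open the injectivity of \eqref{eqn:map} for cubic surfaces. They also leave open its surjectivity over number fields, which have no valuations of rank two.

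\end{document}
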